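\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\doub}{\mathfrak{D}}
\newcommand{\markov}{\mathfrak{M}}
\DeclareMathOperator{\dist}{dist}

\title{A short construction of smooth local polynomial reproductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hangelbroek, Rieger and Wright on smooth {\em local polynomial reproductions} for regions with a cone condition in Riemannian manifolds. The coefficients are read off from the minimizer of one strictly convex function, and this yields exactness, stability, locality and smoothness together. For polynomials on algebraic manifolds, we derive the required doubling inequality and the Markov inequalities of all orders from Taylor's theorem, without pluripotential theory.
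\end{abstract}
\maketitle

\section{Introduction}

Fix a Riemannian manifold $\M$, a compact region $\Omega\subset\M$ with an interior cone condition, and a finite dimensional space $\varPi\subset C^1(\M)$ which obeys a doubling inequality and a local Markov inequality. Hangelbroek, Rieger and Wright \cite{HRW} proved that every sufficiently dense finite set $\Xi\subset\Omega$ then carries coefficients $a(\xi,z)$, for $\xi\in\Xi$ and $z\in\Omega$, with four properties:
\begin{itemize}
\item {\em reproduction:} the sum $\sum_{\xi}a(\xi,z)p(\xi)$ equals $p(z)$ whenever $p\in\varPi$;
\item {\em stability:} $\sum_{\xi}|a(\xi,z)|$ is at most a prescribed constant greater than $1$;
\item {\em locality:} only points within a fixed multiple of the fill distance from $z$ are used;
\item {\em regularity:} the functions $a(\xi,\cdot)$ are smooth when the elements of $\varPi$ are.
\end{itemize}
They deduced this for polynomials restricted to an algebraic manifold, along with similar formulas for covariant derivatives of every order \cite[Proposition 6.1]{HRW}. This article gives a simpler proof of both results.

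Our coefficients come from a single formula. Take a smooth bump $w(\xi,\cdot)\ge0$ around each $\xi\in\Xi$, let $K>1$ be the desired stability constant, and put
\begin{equation}\label{E_formula}
a(\xi,z)=K\,\frac{w(\xi,z)\sinh p_z(\xi)}{\sum_{\eta\in\Xi}w(\eta,z)\cosh p_z(\eta)},
\end{equation}
where $p_z\in\varPi$ minimizes $K\log\sum_\xi w(\xi,z)\cosh p(\xi)-p(z)$. Reproduction is the equation for a critical point. Stability is the inequality $|\sinh|<\cosh$. Locality is inherited from $w$, and regularity comes from the implicit function theorem. A norming inequality is needed only to ensure that the minimum exists and is nondegenerate.

\subsection{Earlier constructions of stable reproductions}
The usual route, due to Jetter, St\"ockler and Ward \cite{JSW} and Wendland \cite{W}, is to prove a norming inequality and apply the Hahn--Banach theorem at each point. The resulting coefficients need not be continuous. In \cite{HRW}, following Hangelbroek and Rieger \cite{HR}, they are smoothed afterwards by choosing unisolvent subsets, correcting the coefficients locally, and gluing the corrections. Formula \eqref{E_formula} replaces both the extension and the smoothing. Stability constants near $1$ have since been used in the analysis of semi-Lagrangian schemes \cite{HRW2}, where the coefficients are computed by $\ell_1$ minimization.

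For algebraic manifolds, \cite{HRW} takes the doubling inequality from Fefferman and Narasimhan \cite{FN96}. Its Appendix A derives higher order Markov inequalities from the estimates for extremal plurisubharmonic functions of Bos, Levenberg, Milman and Taylor \cite{BLMT} and of Sadullaev. None of these results is used here. In a fixed finite dimensional space of analytic functions the order of vanishing is bounded, so on small balls each function is close to a Euclidean polynomial of bounded degree. The underlying principle, that finitely many Taylor coefficients control a whole family, is familiar from work on Bernstein inequalities by Fefferman and Narasimhan \cite{FN93} and by Roytwarf and Yomdin \cite{RY}.

\subsection{Maximum-entropy shape functions}
Minimizing the logarithm of a sum of exponentials is the mechanism behind the maximum-entropy shape functions of Sukumar \cite{S} and of Arroyo and Ortiz \cite{AO}; for versions with weights see \cite{SW}. Bompadre, Perotti, Cyron and Ortiz \cite{BPCO} reached higher order by writing each shape function as a difference of two positive ones. Fixing the total mass of the two parts is a device of Kivinen and Warmuth \cite{KW}, and such minimizations are a known substitute for separation theorems \cite[Section 2.2]{BL}.

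Formula \eqref{E_formula} is the first order maximum-entropy construction, applied to the functionals $p\mapsto\pm Kp(\xi)$ in the dual space $\varPi'$. What we add is the observation that a norming inequality is exactly its condition of solvability.

\subsection{Outline}
Section \ref{S_background} fixes notation, and section \ref{S_norming} states the assumptions and proves the norming inequality. The main theorem is in section \ref{S_main}. Section \ref{S_algebraic} verifies the assumptions on algebraic manifolds. The estimates of \cite{HRW} for moving least squares and kernel interpolation are separate results, which we do not revisit.

\section{Geometric background}\label{S_background}

As in \cite{HRW}, $\M$ is a connected smooth Riemannian manifold of dimension $d$ without boundary. We write $B(x,r)$ for the open geodesic ball and $\nabla^k$ for the $k$th covariant derivative. Tensors carry the inner product induced by the metric, and $\|f\|_A:=\sup_A|f|$.

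For a compact set $\Omega\subset\M$ there are $r_\Omega>0$ and $0<\Gamma\le1$ with the following property. For each $z\in\Omega$, the exponential map $\Exp_z$ is a diffeomorphism from $\{u\in T_z\M:|u|<r_\Omega\}$ onto $B(z,r_\Omega)$, and on this set
\begin{equation}\label{E_metric}
\dist(z,\Exp_zu)=|u|,\qquad \dist(\Exp_zu,\Exp_zu')\ge\Gamma|u-u'|.
\end{equation}
Throughout, $\Xi\subset\Omega$ is finite and $h:=\max_{x\in\Omega}\dist(x,\Xi)$ is its fill distance.

\section{Local Markov property and a norming inequality}\label{S_norming}

\subsection{Assumptions on the space and the region}

\begin{assumption}\label{A_space}
The space $\varPi\subset C^1(\M)$ has finite, positive dimension, and no nonzero element vanishes on a ball. There are $\doub,\markov\ge1$ and $r^\sharp>0$ such that, for $p\in\varPi$, $x\in\Omega$ and $0<r\le r^\sharp$,
\begin{align}
\|p\|_{B(x,2r)}&\le2^{\doub}\|p\|_{B(x,r)},\label{E_doubling}\\
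\|\nabla p\|_{B(x,r)}&\le\markov r^{-1}\|p\|_{B(x,r)}.\label{E_markov}
\end{align}
\end{assumption}

In \cite{HRW} the two inequalities are imposed at every $x\in\M$, and that implies our condition on zeros. Indeed, by doubling, the interior of the zero set of $p$ contains $B(x,r^\sharp)$ whenever it contains $x$, so it is empty or all of $\M$. The normalization $\doub,\markov\ge1$ is automatic when $\dim\varPi\ge2$, as one sees from a nonzero $p$ with $p(x)=0$.

\begin{assumption}\label{A_cone}
The set $\Omega$ is compact, and there are $r^\flat>0$ and $0<\omega<\pi/2$ such that each $z\in\Omega$ has a unit vector $v\in T_z\M$ for which $\Exp_z$ maps the cone $\{u:|u|\le r^\flat,\ \langle u,v\rangle\ge|u|\cos\omega\}$ into $\Omega$.
\end{assumption}

Closures of relatively compact Lipschitz domains are examples. Set
\[
r^*:=\min(r_\Omega,r^\sharp,r^\flat),\qquad
\beta:=\Bigl(\frac{8}{\Gamma\sin\omega}\Bigr)^{\doub},\qquad
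\kappa:=2\markov\beta\ge16,
\]
and write $\Omega_{z,R}:=\Omega\cap B(z,2R/3)$. The first lemma is the ball-in-a-cone argument of \cite[Lemmas 3.1 and 3.2]{HRW}, with different radii.

\begin{lemma}\label{L_cone}
Under Assumptions \ref{A_space} and \ref{A_cone}, let $z\in\Omega$ and $0<R\le r^*$. Then $\Omega_{z,R}$ contains a ball, and $\|p\|_{B(z,R)}\le\beta\|p\|_{\Omega_{z,R}}$ for all $p\in\varPi$.
\end{lemma}

\begin{proof}
Put $\rho=R/3$, $\zeta=\Exp_z(\rho v)\in\Omega$ and $t=\Gamma\rho\sin\omega$. By \eqref{E_metric}, each point of $B(\zeta,t)$ equals $\Exp_zu$ with $|u|<2\rho$ and $|u-\rho v|<\rho\sin\omega$. Such a $u$ lies in the cone, so $B(\zeta,t)\subset\Omega_{z,R}$.

Also $B(z,R)\subset B(\zeta,4\rho)$. The least $j$ with $2^{-j}\cdot4\rho\le t$ satisfies $2^j<8/(\Gamma\sin\omega)$. Apply \eqref{E_doubling} $j$ times at $\zeta$.
\end{proof}

\subsection{A lower bound for the samples}
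The mean value argument of \cite{JSW} now applies directly, since the geodesic to the nearest sample is allowed to leave $\Omega$.

\begin{lemma}\label{L_norming}
Under Assumptions \ref{A_space} and \ref{A_cone}, let $0<\epsilon<1$ and $\kappa h/\epsilon\le R\le r^*$. Then for $z\in\Omega$ and $p\in\varPi$,
\[
(1-\epsilon/2)\,\|p\|_{\Omega_{z,R}}\le\|p\|_{\Xi\cap B(z,3R/4)}.
\]
\end{lemma}

\begin{proof}
Join $x\in\Omega_{z,R}$ to a nearest $\xi\in\Xi$ by a minimizing geodesic. Its length is at most $h<R/16$, so it stays in $B(z,3R/4)$. By \eqref{E_markov} and Lemma \ref{L_cone},
\[
|p(x)|-|p(\xi)|\le h\|\nabla p\|_{B(z,R)}\le\frac{h\markov\beta}{R}\|p\|_{\Omega_{z,R}}\le\frac\epsilon2\|p\|_{\Omega_{z,R}}.
\]
Take the supremum over $x$.
\end{proof}

\section{Main result: smooth local \texorpdfstring{$\varPi$}{Pi}-reproductions}\label{S_main}

\subsection{A formula for the coefficients}
Given smooth functions $w(\xi,\cdot)\ge0$ on $\M$, one for each $\xi\in\Xi$, write
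\[
|p|_z:=\max\{|p(\xi)|:\xi\in\Xi,\ w(\xi,z)>0\},
\]
where an empty maximum is $0$.

\begin{lemma}\label{L_formula}
Let $\varPi\ne\{0\}$ be finite dimensional, let $K>0$, and let $z\mapsto\lambda_z$ be a $C^j$ map from $\M$ to $\varPi'$, with $0\le j\le\infty$. Suppose that at every point $z$ of a compact set $E\subset\M$,
\begin{equation}\label{E_strict}
|\lambda_zp|<K|p|_z\qquad\text{for all }p\in\varPi\setminus\{0\}.
\end{equation}
Then there are functions $a(\xi,\cdot)\in C^j(\M)$, vanishing wherever $w(\xi,\cdot)$ does, such that
\[
\sum_{\xi\in\Xi}a(\xi,z)q(\xi)=\lambda_zq
\quad\text{and}\quad
\sum_{\xi\in\Xi}|a(\xi,z)|<K
\qquad(z\in E,\ q\in\varPi).
\]
\end{lemma}

\begin{proof}
Let $U\supset E$ be the set of points where \eqref{E_strict} holds, and fix $z\in U$. Then $|\cdot|_z$ is a norm on $\varPi$. Its unit sphere is compact, so $|\lambda_zp|\le K'|p|_z$ for some $K'<K$. The set $U$ is open, because $\lambda$ is continuous and $|\cdot|_y\ge|\cdot|_z$ for $y$ near $z$.

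Abbreviate $w_\xi=w(\xi,z)$ and define
\[
Z=\sum_\xi w_\xi\cosh p(\xi),\qquad F(z,p)=K\log Z-\lambda_zp.
\]
Since $\cosh t\ge e^{|t|}/2$, we have $F(z,p)\ge(K-K')|p|_z-C$ with $C$ independent of $p$. Hence $F(z,\cdot)$ has a minimizer $p_z\in\varPi$. Its second derivative at any $p$, in a direction $q\ne0$, is
\[
\frac{K}{Z^2}\Bigl[Z\sum_\xi w_\xi q(\xi)^2\cosh p(\xi)-\Bigl(\sum_\xi w_\xi q(\xi)\sinh p(\xi)\Bigr)^2\Bigr].
\]
This is positive: as $|q|_z>0$ and $|\sinh|<\cosh$, the Cauchy--Schwarz inequality gives
\[
\Bigl|\sum_\xi w_\xi q(\xi)\sinh p(\xi)\Bigr|
<\sum_\xi w_\xi|q(\xi)|\cosh p(\xi)
\le\Bigl(Z\sum_\xi w_\xi q(\xi)^2\cosh p(\xi)\Bigr)^{1/2}.
\]
So $p_z$ is the only critical point, and it is nondegenerate. By the implicit function theorem, $z\mapsto p_z$ is $C^j$ on $U$.

Define $a$ on $U$ by \eqref{E_formula}. The first derivative of $F(z,\cdot)$ at $p_z$ in the direction $q$ is $\sum_\xi a(\xi,z)q(\xi)-\lambda_zq$, and it vanishes. The bound $\sum_\xi|a(\xi,z)|<K$ follows from $|\sinh|<\cosh$. To extend $a$ to $\M$, multiply it by a function in $C_c^\infty(U)$ which equals $1$ on $E$.
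\end{proof}

\subsection{Reproduction of point values and other functionals}

\begin{theorem}\label{T_main}
Under Assumptions \ref{A_space} and \ref{A_cone}, let $0<\epsilon<1$ and $\kappa h/\epsilon\le R\le r^*$.
\begin{enumerate}
\item If $\varPi\subset C^\ell(\M)$ with $1\le\ell\le\infty$, there are functions $a(\xi,\cdot)\in C^\ell(\M)$, supported in $B(\xi,R)$, such that
\[
\sum_{\xi\in\Xi}a(\xi,z)p(\xi)=p(z)
\quad\text{and}\quad
\sum_{\xi\in\Xi}|a(\xi,z)|<1+\epsilon
\qquad(z\in\Omega,\ p\in\varPi).
\]
\item More generally, let $E\subset\Omega$ be compact, let $A>0$, and let $z\mapsto\lambda_z$ be a $C^j$ map from $\M$ to $\varPi'$ with $|\lambda_zp|\le A\|p\|_{\Omega_{z,R}}$ for $z\in E$ and $p\in\varPi$. Then there are functions $a(\xi,\cdot)\in C^j(\M)$, supported in $B(\xi,R)$, such that
\[
\sum_{\xi\in\Xi}a(\xi,z)p(\xi)=\lambda_zp
\quad\text{and}\quad
\sum_{\xi\in\Xi}|a(\xi,z)|<(1+\epsilon)A
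\qquad(z\in E,\ p\in\varPi).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $w(\xi,\cdot)\ge0$ smooth, supported in $B(\xi,R)$ and positive on $B(\xi,3R/4)$. Let $z\in E$ and $p\ne0$. Since $\Omega_{z,R}$ contains a ball, $\|p\|_{\Omega_{z,R}}>0$. Lemma \ref{L_norming} then gives $|p|_z>0$ and
\[
|\lambda_zp|\le A(1-\epsilon/2)^{-1}|p|_z<(1+\epsilon)A\,|p|_z.
\]
Lemma \ref{L_formula} with $K=(1+\epsilon)A$ proves (2). For (1), take $\lambda_zp=p(z)$, $A=1$ and $E=\Omega$.
\end{proof}

\begin{remark}
The constants are at least as good as those of \cite[Section 4]{HRW}. That paper works with
\[
\tilde\kappa=\markov\Bigl(\frac{8+4\sin\omega}{\Gamma\sin\omega}\Bigr)^{\doub}\Bigl(1+\frac1{\Gamma\sin\omega}\Bigr)\ge\kappa,
\qquad \tilde R=\frac{1+\epsilon}{\epsilon}\,\tilde\kappa h.
\]
It assumes $\tilde R\le r^*$, and obtains support radius $\tilde R$ and stability constant $(1-\epsilon)^{-1}$, both slightly enlarged by smoothing. We may take $R=\tilde R$, and $1+\epsilon<(1-\epsilon)^{-1}$. Since $\tilde\kappa h<2\tilde R/3$, part (2) with $E$ a single point also contains \cite[Lemma 4.1]{HRW}.
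\end{remark}

\subsection{Reproduction of covariant derivatives}
For derivatives of order $k\ge1$ we use the same extra hypothesis as \cite{HRW}. When $k=1$ it is part of Assumption \ref{A_space}.

\begin{assumption}\label{A_higher}
We have $\varPi\subset C^\ell(\M)$ with $k\le\ell\le\infty$, and there are $\markov_k,r_k>0$ such that
$\|\nabla^kp\|_{B(x,r)}\le\markov_kr^{-k}\|p\|_{B(x,r)}$
for $p\in\varPi$, $x\in\Omega$ and $0<r\le r_k$.
\end{assumption}

\begin{corollary}\label{C_derivatives}
Add Assumption \ref{A_higher} to the hypotheses of Theorem \ref{T_main}. Then there are covariant $k$-tensor fields $a^k(\xi,\cdot)$ on $\M$, of class $C^{\ell-k}$ and supported in $B(\xi,R)$, such that
\[
\sum_{\xi\in\Xi}p(\xi)\,a^k(\xi,z)=\nabla^kp(z)
\quad\text{and}\quad
\sum_{\xi\in\Xi}|a^k(\xi,z)|\le C_kR^{-k}
\qquad(z\in\Omega,\ p\in\varPi).
\]
The constant $C_k$ does not depend on $\Xi$, $\epsilon$ or $R$.
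\end{corollary}

\begin{proof}
Fix smooth $k$-tensor fields $\Theta_1,\dots,\Theta_n$ such that, over $\Omega$, we have $|\Theta_i|\le1$ and $T=\sum_i\langle T,\Theta_i\rangle\Theta_i$ for every $k$-tensor $T$. They are obtained by multiplying finitely many local orthonormal frames by cutoffs whose squares sum to $1$ on $\Omega$.

Let $\theta=\min(1,r_k/r^*)$. By Assumption \ref{A_higher} with $r=\theta R$ and Lemma \ref{L_cone}, the functional $p\mapsto\langle\nabla^kp(z),\Theta_i(z)\rangle$ satisfies the hypothesis of Theorem \ref{T_main}(2) with $E=\Omega$ and $A=\beta\markov_k(\theta R)^{-k}$. Call its coefficients $a_i$. Then $a^k=\sum_ia_i\Theta_i$ works, with $C_k=2n\beta\markov_k\theta^{-k}$.
\end{proof}

\begin{remark}
The constant $C_k$ must depend on the cone. Consider affine functions on $\R^2$, for which $\markov=1$, at a corner of $\Omega$ with half-angle $\omega$. Testing with the coordinate orthogonal to the axis gives $\sum_\xi|a^1(\xi,z)|\ge1/(R\sin\omega)$. So the explicit derivative bounds printed in \cite[Section 4.2]{HRW} need an extra factor of this kind. This does not affect \cite[Proposition 6.1]{HRW}, where the constant is unspecified.
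\end{remark}

\section{Application to algebraic manifolds}\label{S_algebraic}

It remains to verify Assumptions \ref{A_space} and \ref{A_higher} for restricted polynomials. One lemma gives all of the inequalities.

\begin{lemma}\label{L_taylor}
Let $\Omega\subset\M$ be compact and let $\varPi\subset C^\infty(\M)$ be finite dimensional. Suppose that no nonzero $p\in\varPi$ vanishes to infinite order at a point of $\Omega$. Then, with $r^\sharp=r_k=\min(1,r_\Omega/3)$ and suitable constants, \eqref{E_doubling} and \eqref{E_markov} hold, and Assumption \ref{A_higher} holds for every $k$.
\end{lemma}

\begin{proof}
Fix a norm $\|\cdot\|$ on $\varPi$, and let $D$ be the open unit ball of $\R^d$. For $x\in\Omega$, identify $T_x\M$ with $\R^d$ by an orthonormal frame. These frames form a compact set as $x$ ranges over $\Omega$, so the positive constants below can be chosen independently of $x$, the frame, $p$ and $r$. For $0<r\le r^\sharp$, put $f(u)=p(\Exp_x(ru))$. We claim that for each $k\ge0$,
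\begin{equation}\label{E_claim}
\|f\|_{C^k(2D)}\le C_k\|f\|_D.
\end{equation}
The case $k=0$ is the doubling inequality. In normal coordinates, $\nabla^kp$ is a combination of partial derivatives of order at most $k$ with uniformly bounded coefficients. Hence \eqref{E_claim} gives the Markov inequality of order $k$ as well.

By the chain rule and compactness,
\begin{equation}\label{E_upper}
\|\partial^\alpha f\|_{2D}\le C_\alpha r^{|\alpha|}\|p\|\qquad\text{for every multi-index }\alpha.
\end{equation}
Next, $J_L:=\max_{|\alpha|\le L}|\partial^\alpha(p\circ\Exp_x)(0)|$ is a continuous function of $x$, the frame and $p$. The open sets $\{J_L>0\}$ increase with $L$, and by hypothesis they cover the compact set where $\|p\|=1$. So there is an $L$ for which $J_L$ is bounded below on that set.

Let $T$ be the Taylor polynomial of $f$ at $0$ of degree $L$. Some coefficient of $T$ has size at least a constant times $r^L\|p\|$. All norms on the polynomials of degree at most $L$ are equivalent, so
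\begin{equation}\label{E_lower}
\|T\|_D\ge c\,r^L\|p\|,\qquad\|T\|_{C^k(2D)}\le A_k\|T\|_D.
\end{equation}
The derivatives of $f-T$ of order greater than $L$ are bounded by \eqref{E_upper}, and those of order at most $L$ by Taylor's theorem and \eqref{E_upper}. This gives
\begin{equation}\label{E_remainder}
\|f-T\|_{C^k(2D)}\le B_k\,r^{L+1}\|p\|\le(B_k/c)\,r\,\|T\|_D.
\end{equation}
Let $r_0=\min(r^\sharp,c/(2B_0))$. If $r\le r_0$, then \eqref{E_remainder} with $k=0$ shows that $\|T\|_D\le2\|f\|_D$, and \eqref{E_claim} follows from \eqref{E_lower} and \eqref{E_remainder}. If $r_0<r\le r^\sharp$, the case $r=r_0$ gives $\|f\|_D\ge\|p\|_{B(x,r_0)}\ge\frac12c\,r_0^L\|p\|$, and \eqref{E_claim} follows from \eqref{E_upper}.
\end{proof}

Now let $\M\subset\R^N$ be a connected algebraic manifold with the induced metric. That is, $\M$ is an open subset of the common zero set of $N-d$ polynomials whose Jacobian has full rank on $\M$. Write $\mathcal P_m(\M)$ for the restrictions to $\M$ of polynomials of degree at most $m$.

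\begin{proposition}\label{P_algebraic}
Let $\Omega\subset\M$ satisfy Assumption \ref{A_cone}. For every $m$, the space $\varPi=\mathcal P_m(\M)$ satisfies Assumption \ref{A_space}, with $r^\sharp$ independent of $m$. If $0<\epsilon<1$ and $h\le\epsilon r^*/\kappa$, then for every $k\ge0$ there are $C^\infty$ tensor fields $a^k(\xi,\cdot)$ on $\M$ such that, for all $z\in\Omega$:
\begin{enumerate}
\item $a^k(\xi,z)=0$ whenever $\dist(\xi,z)\ge\kappa h/\epsilon$;
\item $\sum_\xi|a^k(\xi,z)|\le C_{k,m}h^{-k}$, with $C_{k,m}$ independent of $\Xi$ and $\epsilon$;
\item $\sum_\xi p(\xi)\,a^k(\xi,z)=\nabla^kp(z)$ for all $p\in\mathcal P_m(\M)$.
\end{enumerate}
For $k=0$, the sum in (2) is less than $1+\epsilon$.
\end{proposition}

\begin{proof}
By the analytic implicit function theorem, $\M$ is locally the graph of a real analytic map, and restricted polynomials are analytic in these charts. As $\M$ is connected, an element of $\mathcal P_m(\M)$ which vanishes to infinite order at one point is zero. Lemma \ref{L_taylor} therefore gives Assumption \ref{A_space}, and Assumption \ref{A_higher} for all $k$. Apply Theorem \ref{T_main} and Corollary \ref{C_derivatives} with $R=\kappa h/\epsilon\ge h$.
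\end{proof}

\begin{remark}
This proof uses only analyticity, so it applies to every finite dimensional space of real analytic functions on a connected real analytic manifold. Unlike \cite{FN96}, it does not show how $\doub$ and $\markov$ grow with $m$. That growth is not part of the statement of \cite[Proposition 6.1]{HRW}. Where it is wanted, the constants of \cite{FN96} can be used to define $\kappa$ and $r^*$, since section \ref{S_main} accepts any constants for which Assumption \ref{A_space} holds.
\end{remark}

\end{document}
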